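\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
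\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Zero-cycles on character varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth projective models of the $\GL_n$-character variety of a closed orientable surface of genus at least two are universally $\CH_0$-trivial whenever $n$ is squarefree. We prove the same for the twisted character variety. For $n$ prime, we show that the untwisted variety is $p$-retract rational for every prime $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC} states that the variety of $n$-dimensional representations of the fundamental group of a closed orientable surface is irreducible and rational over $\BQ$. Its quotient by conjugation, the \emph{character variety}, is therefore unirational. The quotient is rational for $n\leq 3$, cf.\ loc.\ cit. For $n\geq 4$ and genus at least two, it is to our knowledge an open problem whether it is rational, stably rational, or retract rational.

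The corresponding problem for a free group is the rationality problem for the center of the generic division algebra of degree $n$. There one has rationality for $n\leq 4$ (cf.\ \cite{Fo}), stable rationality for the divisors of $420$ \cite{BL}, and, by a theorem of Saltman \cite{Sa}, retract rationality for every prime $n$. To pass from a free group to a surface group, one has to solve a commutator equation inside the generic division algebra. The parametrization of \cite{RBC} exploits the linearity of a determinant in one row of a matrix, and the elements of a division algebra have no rows. Nor should one take it for granted that a commutator equation is harmless: for $\SL_2$ over a non-closed field, Bandman--Kunyavskii--Skorobogatov \cite{BKS} show that it can define an irrational variety.

The standard obstruction to stable or retract rationality of a unirational variety is the absence of an integral \emph{decomposition of the diagonal}, i.e.\ the failure of universal $\CH_0$-triviality. It subsumes the Brauer group and all higher unramified cohomology. It is also the obstruction behind the recent theorems of Hotchkiss \cite{Ho} and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} on hypersurfaces of degree at least four in arbitrary dimension. The purpose of this paper is to decide whether this obstruction occurs for character varieties of squarefree rank. We show that it does not.

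We now state the results precisely. Let $k$ be a field of characteristic zero, let $g\geq 2$ and $n\geq 2$, and let $\zeta\in k$ be either $1$ or a primitive $n$th root of unity. We consider
\begin{equation}\label{defR}
   R:=\Bigl\{\,(a_1,b_1,\dotsc,a_g,b_g)\in\GL_n^{2g}\Bigm| \prod_{i=1}^g[a_i,b_i]=\zeta\,\Bigr\},
   \qquad M:=R/\!\!/\PGL_n .
\end{equation}
For $\zeta=1$ the variety $M$ is the character variety, and for $\zeta\neq 1$ it is the \emph{twisted character variety} of Hausel--Rodriguez-Villegas \cite{HRV}.

\begin{theorem}\label{main}
Let $\ov M$ be a smooth projective variety over $k$ birational to $M$, and let $K$ be any field containing $k$.
\begin{enumerate}
\item If $n$ is squarefree, then $\deg\colon\CH_0(\ov M_K)\to\BZ$ is an isomorphism. In other words, $\ov M$ admits an integral decomposition of the diagonal.
\item For arbitrary $n$, the degree map becomes an isomorphism after tensoring with $\BZ_{(p)}$, for every prime $p$ such that $p^2\nmid n$.
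\end{enumerate}
\end{theorem}

For squarefree $n$ it follows that the unramified cohomology of $k(M)/k$ comes from $k$ in every degree \cite[Th.\ 2.11]{Me1}, and that $\ov M(\BR)$ is connected when $k=\BR$ \cite{CI}.

In prime rank we obtain more. Call a dominant rational map \emph{$p$-dominant} if its generic fiber has a smooth closed point of degree prime to $p$. Following Merkurjev \cite{Me2}, call a variety \emph{$p$-retract rational} if it receives a $p$-dominant map from a rational variety.

\begin{theorem}\label{mainprime}
Let $n$ be prime, let $\zeta=1$, and assume that $k$ contains the $n$th roots of unity. Then $M$ is $p$-retract rational for every prime $p$.
\end{theorem}

Both theorems rest on the following statement about a single commutator. The term \emph{general} refers to an open dense condition, made precise in Definition \ref{defgeneral}.

\begin{theorem}\label{maincomm}
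Let $D$ be a central division algebra of prime degree $p$ over a field $F$ of characteristic zero, and let $c\in D$ be a general element of reduced norm $1$. Let $W_c$ be the variety of pairs $(a,b)$ of invertible elements with $[a,b]=c$.
\begin{enumerate}
\item $W_c$ has a point over a finite extension of $F$ of degree prime to $p$.
\item If $W_c(F)\neq\emptyset$, then there is a dominant rational map $\BP_F^{p^2+1}\dashrightarrow W_c$ of finite degree prime to $p$.
\end{enumerate}
\end{theorem}

The parametrization in (ii) is obtained by alternately multiplying $a$ by a polynomial in $b$, and $b$ by a polynomial in $a$. These operations are the algebraic form of Goldman's twist flows \cite{Go2}. After $p$ steps they give a rational map from a tower of projective bundles. Its base locus is complicated, but the residue field of every point on it splits $D$. Hence the degree of the map can be read off modulo $p$ from a Chern number of the tower, which we compute. This way of using a tower is taken from Rost's chain lemma, cf.\ \cite{HW}; the chain lemma for symbol algebras corresponds to the case, not considered here, in which $c$ is a root of unity in the center.

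To reach composite rank, we pass to a cover of degree prime to $p$ on which one generator has an invariant line over $D$. We then split off a commutator equation in $D$ by a block Gauss decomposition, and we show that the remaining variables are rational. The last step is a non-commutative substitute for the row argument of \cite{RBC}. Invariant flags and Bruhat cells play a similar role in Mellit's work on punctured surfaces \cite{Mel}.

We stress what is not proved. We do not show that $M$ is rational, or even retract rational, for any $n\geq 4$. We also prove nothing at a prime $p$ with $p^2\mid n$, so that the prime $2$ remains open for $n=4$. For $\zeta=1$, a decomposition of the diagonal for $M$ implies one for the center of the generic division algebra (Proposition \ref{converse}). As far as we know, the latter is open as soon as $n$ is divisible by $8$ or by the square of an odd prime.

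The paper is organized as follows. Section \ref{s:setup} introduces the forms of $R$ attached to central simple algebras, and the commutator varieties. In Section \ref{s:prime} we prove Theorem \ref{maincomm}. Section \ref{s:matrix} reduces a matrix algebra over $D$ to $D$ itself. In Section \ref{s:char} we descend to the character variety and prove Theorems \ref{main} and \ref{mainprime}. Appendix \ref{a:bir} collects the formal properties of our birational notions, and Appendix \ref{a:cyc} contains a lemma of linear algebra over a non-commutative ring.

\subsection*{Notation}
All fields have characteristic zero, and $\ov F$ is an algebraic closure of $F$. A \emph{variety} is geometrically integral. Closed subsets defined by equations carry the reduced structure. We write $[a,b]=aba^{-1}b^{-1}$. The symbol $\BP(E)$ denotes the space of lines in $E$.

For a central simple algebra $\CA$ over $F$, we denote by $\GL_1(\CA)$ and $\SL_1(\CA)$ the algebraic groups of invertible elements, resp.\ of elements of reduced norm $1$. We write $\chi_b$ for the reduced characteristic polynomial of $b$. We call $b$ \emph{regular} if it is invertible and $\chi_b$ is separable.

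The letter $p$ always denotes a prime, and a subscript $(p)$ denotes $-\otimes\BZ_{(p)}$. A variety $X$ over $F$ is \emph{$p$-trivial} if, for a smooth projective model $\ov X$ and every field $K\supset F$, the map $\deg\colon\CH_0(\ov X_K)_{(p)}\to\BZ_{(p)}$ is bijective. This does not depend on the model, cf.\ \cite[Ex.\ 16.1.11]{Fu}. Thus Theorem \ref{main} says that $M$ is $p$-trivial whenever $p^2\nmid n$.

\section{Representation varieties and their forms}\label{s:setup}

\subsection{The surface relation}
Let $R^s\subset R$ be the open subset of tuples which generate the algebra $\Mat_n$, and let $M^s\subset M$ be its image. We will use the following known facts.

\begin{proposition}\label{known}
\begin{enumerate}
\item $R$ is geometrically irreducible.
\item $R^s$ is smooth and non-empty, and $R^s\to M^s$ is a $\PGL_n$-torsor.
\item Over an algebraically closed field, every element of $\SL_n$ is a commutator in $\GL_n$.
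\end{enumerate}
\end{proposition}

Part (i) is \cite[Th.\ 1]{RBC} for $\zeta=1$, and follows from \cite[\S\S2.2, 3.5]{HRV} for $\zeta\neq 1$. Part (ii) is standard, cf.\ \cite{Go1} and \cite[\S2.2]{HRV}. Part (iii) is Shoda's theorem \cite{Sh}.

Let $F\supset k$ be a field and $\CA$ a central simple $F$-algebra of degree $n$. We denote by
\[
   R_g(\CA)\subset\GL_1(\CA)^{2g}
\]
the closed subset defined by the relation in \eqref{defR}. It is a form of $R_F$, hence a variety.

\subsection{Commutator varieties}
For $c\in\SL_1(\CA)(F)$, let $W_c\subset\GL_1(\CA)^2$ be defined by $[a,b]=c$, or equivalently by
\begin{equation}\label{commeq}
   ab=cba .
\end{equation}
It is stable under rescaling $a$ and $b$.

\begin{lemma}\label{lemU}
There is a dense open subset $U_n\subset\SL_n\smallsetminus\{1\}$, defined over $\BQ$ and stable under conjugation, such that for every geometric point $c$ of $U_n$ the set $W_c$ is irreducible of dimension $n^2+1$ and contains a pair with $b$ regular.
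\end{lemma}

\begin{proof}
The commutator map $\GL_n^2\to\SL_n$ is dominant by Proposition \ref{known}(iii). Its generic fiber $W_\eta$ is integral of dimension $n^2+1$, and $b$ is regular at its generic point. The equation $[a,b]=[a',b']$ can be written $[a,b][b',a']=1$. Hence $W_\eta\times_\eta W_\eta$ is irreducible, by Proposition \ref{known}(i) for $g=2$ and $\zeta=1$. It follows that $W_\eta$ is geometrically irreducible. These properties spread out to a dense open subset of $\SL_n\smallsetminus\{1\}$, and we let $U_n$ be the union of its conjugates.
\end{proof}

\begin{definition}\label{defgeneral}
An element $c\in\SL_1(\CA)(F)$ is \emph{general} if it lies in $U_n(\ov F)$ under one, hence any, isomorphism $\CA_{\ov F}\simeq\Mat_n(\ov F)$.
\end{definition}

Equation \eqref{commeq} says that $a$ conjugates $b$ into $cb$. We therefore introduce
\[
   Z_c^\circ:=\{\,b\in\BP(\CA)\mid b\text{ is regular and }\chi_{cb}=\chi_b\,\},
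\]
and we denote by $Z_c$ its closure in $\BP(\CA)=\BP^{n^2-1}$. Since $\Nrd c=1$, the condition $\chi_{cb}=\chi_b$ amounts to the vanishing of $n-1$ forms in $b$, of degrees $1,\dotsc,n-1$.

\begin{lemma}\label{lemZ}
If $c$ is general, then $Z_c$ is a variety of dimension $n(n-1)$, and $W_c$ is birational over $F$ to $Z_c\times\BA^{n+1}$.
\end{lemma}

\begin{proof}
At a geometric point of $Z_c^\circ$, the matrices $b$ and $cb$ have the same separable characteristic polynomial. Hence the solutions $a$ of \eqref{commeq} form a vector space of dimension $n$ which contains invertible elements. These spaces form a vector bundle $N$ on $Z_c^\circ$. The dense open subset of $W_c$ where $b$ is regular is an open subset of the total space of $N\oplus\CO(-1)$, and it meets every fiber. The lemma follows.
\end{proof}

\section{Division algebras of prime degree}\label{s:prime}

In this section $D$ is a central division algebra of degree $p$ over $F$. We will use the following standard facts without further comment. For a field $K\supset F$, the algebra $D_K$ is either split or a division algebra. It is a division algebra if $K/F$ is purely transcendental, or finite of degree prime to $p$. In a division algebra of degree $p$, a non-central element generates a field of degree $p$ and is regular, and two elements which do not commute generate the whole algebra.

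\subsection{Existence of points}
The case $s=1$ of the next lemma is Theorem \ref{maincomm}(i). The case $s=2$ will be needed in Section \ref{ss:primerank}.

\begin{lemma}\label{points}
Let $s\in\{1,2\}$, and let $c_1,\dotsc,c_s\in D$ have reduced norm $1$. Then there are a finite extension $F'/F$ of degree prime to $p$ and elements $b,a_1,\dotsc,a_s\in D_{F'}^\times$ such that $[a_i,b]=c_i$ for all $i$.
\end{lemma}

\begin{proof}
The conditions $\chi_{c_ib}=\chi_b$ are given by $s(p-1)\leq p^2-1$ forms on $\BP(D)$, of degrees less than $p$. Add linear forms so as to have $p^2-1$ forms in all. The localized top Chern class of this system \cite[\S14.1]{Fu} is a zero-cycle class of degree $((p-1)!)^s$ on its zero set. Hence there is a solution $b\neq 0$ over an extension $F'$ of degree prime to $p$. In the division algebra $D_{F'}$, the elements $b$ and $c_ib$ are invertible and have the same minimal polynomial. They are conjugate by the Skolem--Noether theorem.
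\end{proof}

\subsection{The tower}
From now on let $c$ be general, and fix a point $(a,b)\in W_c(F)$. Note that equation \eqref{commeq} is preserved by each of the substitutions
\begin{equation}\label{twists}
   a\longmapsto a\cdot f(b),\qquad b\longmapsto b\cdot f(a),
\end{equation}
where $f$ is a polynomial.

We are going to define smooth projective varieties $T_i$, line bundles $L_i$ on $T_i$, and sections $z_i$ of $D\otimes_F L_i$. Pullbacks along the tower are omitted from the notation. Let $T_0=\Spec F$ and $L_{-1}=L_0=\CO$. Let $(z_{-1},z_0)$ be $(b,a)$ if $p$ is odd, and $(a,b)$ if $p=2$. For $1\leq i\leq p$, consider on $T_{i-1}$ the bundle
\[
   E_i:=\bigoplus_{j=0}^{p-1}\bigl(L_{i-2}\otimes L_{i-1}^{\otimes j}\bigr)^{-1},
\]
together with the homomorphism $E_i\to D\otimes_F\CO$ whose $j$th component is $z_{i-2}z_{i-1}^j$. We set
\[
   \pi_i\colon T_i:=\BP(E_i)\longrightarrow T_{i-1},\qquad L_i:=\CO(1),
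\]
and we let $z_i$ be the composite $\CO(-1)\to E_i\to D\otimes_F\CO$. Then $T_i$ is rational over $F$, of dimension $i(p-1)$. At a point $t$ of $T_p$, the value $z_i(t)\in D_{\kappa(t)}$ is well defined up to a non-zero scalar.

\begin{lemma}\label{baselocus}
Let $t$ be a point of $T_p$ such that $D_{\kappa(t)}$ is a division algebra. Then $z_p(t)$ is non-zero and defines a point of $Z_c^\circ$.
\end{lemma}

\begin{proof}
We claim that for $0\leq i\leq p$ the elements $z_{i-1}(t)$ and $z_i(t)$ form a point of $W_c$, the one whose index is congruent to $p$ modulo $2$ being placed second. This holds for $i=0$. Assume it for $i-1$. Since $c\neq 1$, the element $z_{i-1}(t)$ is not central, and so it has degree $p$ over $\kappa(t)$. By construction,
\[
   z_i(t)=z_{i-2}(t)\cdot f\bigl(z_{i-1}(t)\bigr)
\]
for a non-zero polynomial $f$ of degree less than $p$. Hence $z_i(t)$ is non-zero, thus invertible, and the claim follows from \eqref{twists}. For $i=p$ we find that $z_p(t)$ is non-central and conjugate to $cz_p(t)$.
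\end{proof}

\begin{lemma}\label{chern}
Let $x_i:=c_1(L_i)$. Then $\deg\bigl(x_p^{p(p-1)}\bigr)\equiv 1\bmod p$.
\end{lemma}

\begin{proof}
We compute in Chow rings modulo $p$. Fix $1\leq i\leq p$, and put $\xi:=x_i-x_{i-2}$. The bundle $E_i\otimes L_i$ has a nowhere vanishing section, so that
\[
   0=\prod_{j=0}^{p-1}(\xi-jx_{i-1})=\xi^p-\xi x_{i-1}^{p-1}.
\]
Furthermore, $\pi_{i*}\xi^l=0$ for $l<p-1$ and $\pi_{i*}\xi^{p-1}=1$. Hence $\pi_{i*}\xi^l=0$ unless $l=s(p-1)$ with $s\geq 1$, in which case $\pi_{i*}\xi^l=x_{i-1}^{(s-1)(p-1)}$. Expanding $x_i=\xi+x_{i-2}$, we obtain
\[
   \pi_{i*}\bigl(x_i^{i(p-1)}\bigr)
   =\sum_{s=1}^{i}\binom{i(p-1)}{s(p-1)}\,x_{i-2}^{(i-s)(p-1)}\,x_{i-1}^{(s-1)(p-1)} .
\]
The last digits of $i(p-1)$ and $s(p-1)$ in base $p$ are $p-i$ and $p-s$. By Lucas's theorem, the binomial coefficient is therefore divisible by $p$ when $s<i$. Thus
\[
   \pi_{i*}\bigl(x_i^{i(p-1)}\bigr)=x_{i-1}^{(i-1)(p-1)} .
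\]
The lemma follows by applying this for $i=p,p-1,\dotsc,1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincomm}(ii)]
Since $T_p$ is rational, Lemma \ref{baselocus} applies to its generic point. Hence $z_p$ defines a rational map $\varphi\colon T_p\dashrightarrow Z_c$, between varieties of the same dimension $d=p(p-1)$. Put $\deg\varphi=0$ if $\varphi$ is not dominant.

Let $T'\to T_p$ be the blow-up of the zero scheme $\Sigma$ of $z_p$, with exceptional divisor $\Theta$. Then $\varphi$ extends to a morphism on $T'$, under which the hyperplane class pulls back to $x_p-\Theta$. The difference $x_p^d-(x_p-\Theta)^d$ is represented by a zero-cycle supported on $\Theta$. By Lemma \ref{baselocus}, the residue field of every closed point of $\Sigma$ splits $D$. Hence every closed point of $\Theta$ has degree divisible by $p$. By Lemma \ref{chern},
\[
   \deg\varphi\cdot\deg Z_c=\deg\bigl((x_p-\Theta)^d\bigr)\equiv\deg(x_p^d)\equiv 1\bmod p .
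\]
So $\varphi$ is dominant of degree prime to $p$, and we conclude by Lemma \ref{lemZ}.
\end{proof}

\begin{remark}
For $p=2$ the variety $Z_c$ is a plane, and for $p=3$ it is a quadric. For $p\geq 5$ its equations include a quartic. For a division algebra of degree $p^2$, the argument above breaks down because some of the equations have degree divisible by $p$.
\end{remark}

\section{Matrix algebras over a division algebra}\label{s:matrix}

The aim of this section is the following result.

\begin{theorem}\label{matrix}
Let $D$ be a central division algebra of degree $e\in\{1,p\}$ over a field $F\supset k$, and let $n=me$ with $p\nmid m$. Then $R_g(\Mat_m(D))$ is $p$-trivial. If $e=1$, then it is also $p$-retract rational.
\end{theorem}

Put $\CA:=\Mat_m(D)$. We write a point of $R_g(\CA)$ as $(A,B,\rho)$, where $(A,B)=(a_1,b_1)$ and where $\rho\in\GL_1(\CA)^{2g-2}$ collects the other entries. The relation becomes
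\begin{equation}\label{relC}
   ABA^{-1}=CB,\qquad\text{where}\quad C=C(\rho):=\zeta\cdot\Bigl(\prod_{i=2}^g[a_i,b_i]\Bigr)^{-1}.
\end{equation}
Since $g\geq 2$, the map $\rho\mapsto C(\rho)$ to $\SL_1(\CA)$ is surjective on $\ov F$-points, by Proposition \ref{known}(iii).

Suppose first that $m=1$, so that $e=p$. The generic fiber of the projection to $\rho$ is the commutator variety of a general element, over a purely transcendental extension of $F$. Now Theorem \ref{maincomm} and Lemma \ref{trivial}(i)--(iii) show the following.
\begin{equation}\label{Wtrivial}
   \text{\emph{For a general element $c$ of a division algebra of degree $p$, the variety $W_c$ is $p$-trivial.}}
\end{equation}
Hence the case $m=1$ follows from Lemma \ref{trivial}(iv). For the rest of the section we assume $m\geq 2$.

\subsection{Adding an invariant line}
The algebra $\CA$ acts on the right $D$-module $V=D^m$ of columns. By a \emph{line} in $V$ (or in a base change of $V$) we mean a $D$-submodule which is a direct summand of rank $e^2$ over the base. Over $\ov F$, lines correspond to $e$-dimensional subspaces of $\ov F{}^n$. We write $V=\Lambda_0\oplus H_0$, where $\Lambda_0=D\oplus 0$ and $H_0=0\oplus D^{m-1}$.

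Let $R'$ be the scheme of tuples $(A,B,\rho,\Lambda)$, where $(A,B,\rho)\in R_g(\CA)$, where $B$ is regular, and where $\Lambda$ is a $B$-stable line.

\begin{lemma}\label{cover}
$R'$ is a variety, and $R'\to R_g(\CA)$ is dominant of finite degree prime to $p$.
\end{lemma}

\begin{proof}
The scheme $R'$ is finite \'etale over the locus where $B$ is regular, of degree $\binom{me}{e}\equiv m\bmod p$. By Proposition \ref{known}, it suffices to show that over $\ov F$ its restriction to $R^s$ is connected and non-empty. Choose $\rho$ with $C(\rho)=1$ and with $a_2$ regular. (For $\zeta=1$ take all other entries equal to $1$; for $\zeta\neq 1$ take for $(a_2,b_2)$ a diagonal matrix and a cyclic permutation matrix with commutator $\zeta$.) Then $B\mapsto(1,B,\rho)$ maps a dense open subset of $\GL_n$ into $R^s$. The pullback of $R'$ along this map is connected, because the characteristic polynomial of the generic matrix has Galois group $S_n$. This proves the lemma.
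\end{proof}

At a point of $R'$, the line $\Lambda$ has a unique $B$-stable complement $H$. By \eqref{relC}, the submodule $AH$ is stable under $B':=CB$. Let $R''\subset R'$ be the locally closed subset defined by
\[
   AH=H_0,\qquad V=\Lambda\oplus H_0 .
\]
The matrices $\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, with $y$ a row of length $m-1$, act simply transitively on the complements of $\Lambda_0$. Hence conjugation by them defines an open immersion
\begin{equation}\label{slice}
   R''\times\BA^{(m-1)e^2}\longrightarrow R' .
\end{equation}
We will see in a moment that $R''$ is non-empty.

\subsection{Splitting the commutator equation}
At a point of $R''$ we have $\Lambda=u\Lambda_0$ for a unique matrix $u=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$, with $x$ a column of length $m-1$. Note that $uH_0=H_0$. With respect to $V=\Lambda_0\oplus H_0$, write
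\[
   C=\begin{pmatrix}C_{11}&C_{12}\\ *&*\end{pmatrix},\qquad
   C^{-1}=\begin{pmatrix}*&\phi\\ *&\Delta\end{pmatrix},\qquad c:=C_{11}+C_{12}x .
\]
Then
\begin{equation}\label{Cu}
   u^{-1}Cu=\begin{pmatrix}c&*\\ *&*\end{pmatrix},\qquad
   u^{-1}C^{-1}u=\begin{pmatrix}*&\phi\\ *&\Delta-x\phi\end{pmatrix}.
\end{equation}

\begin{lemma}\label{split}
$R''$ is isomorphic to the space of tuples $(\rho,x,S,T,a,b)$, with $S,T\in\GL_1(\Mat_{m-1}(D))$ and $a,b\in\GL_1(D)$, such that $\chi_b\chi_S$ is separable and such that
\begin{align}
   T(\Delta-x\phi)S&=ST,\label{eq1}\\
   ab&=cba.\label{eq2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\rho$ and $x$. Suppose that $B$ stabilizes $\Lambda$ and that $B'=CB$ stabilizes $H_0$. Let $b$ be the upper left block of $u^{-1}Bu$, and $S$ the lower right block of $u^{-1}B'u$. Compare first block columns in $B'=CB$ and second block columns in $B=C^{-1}B'$, after conjugating by $u$. By \eqref{Cu}, this gives
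\begin{equation}\label{Bu}
   u^{-1}Bu=\begin{pmatrix}b&\phi S\\0&(\Delta-x\phi)S\end{pmatrix},\qquad
   u^{-1}B'u=\begin{pmatrix}cb&0\\ *&S\end{pmatrix}.
\end{equation}
Conversely, for any $b$ and $S$, the first formula defines a matrix $B$ for which $B'=CB$ satisfies the second.

The matrix $A$ intertwines $B$ with $B'$ and carries $H$ to $H_0$. It therefore induces isomorphisms
\[
   a\colon\Lambda\simeq V/H\longrightarrow V/H_0,\qquad T\colon V/\Lambda\simeq H\longrightarrow H_0 ,
\]
which we express in the basis formed by the columns of $u$. By \eqref{Bu}, the intertwining property of $T$ and $a$ is \eqref{eq1} and \eqref{eq2}.

Conversely, let a tuple as in the lemma be given, and define $B$ by \eqref{Bu}. The diagonal blocks of both matrices in \eqref{Bu} have the coprime characteristic polynomials $\chi_b$ and $\chi_S$. Hence there are unique decompositions $V=\Lambda\oplus H$ and $V=\Lambda'\oplus H_0$ stable under $B$, resp.\ $B'$. There is then a unique $A$ which carries the first decomposition to the second and induces $a$ and $T$, and it satisfies $AB=B'A$. The two constructions work in families and are inverse to each other.
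\end{proof}

Equation \eqref{eq1} does not involve $a$ and $b$. Let $\CB$ be the space of solutions $(\rho,x,S,T)$ of \eqref{eq1} such that $T$ is invertible, $S$ is regular, and the row $\psi:=\phi S$ is cyclic for $\Delta S$ in the sense of Appendix \ref{a:cyc}.

\begin{lemma}\label{base}
$\CB$ is isomorphic to a non-empty open subset of an affine space over $F$, and $c$ defines a dominant morphism $\CB\to\SL_1(D)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq1} reads $T(\Delta S-x\psi)=ST$. Put $\omega:=\psi T^{-1}$. By Lemma \ref{pole}, the map
\[
   (\rho,x,S,T)\longmapsto(\rho,S,\omega)
\]
identifies $\CB$ with the set of triples such that $S$ is regular, $\psi$ is cyclic for $\Delta S$, and $\omega$ is cyclic for $S$. This is an open subset of an affine space. By Jacobi's formula for complementary minors, applied to \eqref{Cu}, and by \eqref{eq1}, we have
\[
   \Nrd c=\Nrd C\cdot\Nrd(\Delta-x\phi)=1 .
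\]
Now work over $\ov F$, and let $c_0\in\SL_1(D)(\ov F)$. Choose a regular $S$ and a row $\psi$ which is cyclic for $S$; both conditions are open and non-empty in the affine space of pairs $(S,\psi)$. Choose $\rho$ such that
\[
   C(\rho)^{-1}=\begin{pmatrix}c_0^{-1}&\psi S^{-1}\\0&1\end{pmatrix}.
\]
Then $(\rho,0,S,1)$ is a point of $\CB$ at which $c=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
By Lemma \ref{split}, an open subset of $R''$ maps to $\CB$. Its generic fiber is the open subset of $W_c$, over the field $E:=F(\CB)$, on which $\chi_b\chi_S$ is separable.

If $e=p$, then by Lemma \ref{base} the algebra $D_E$ is a division algebra and $c$ is general. In particular, $W_c$ has a geometric point with $b$ regular, and after rescaling $b$ the polynomial $\chi_b\chi_S$ is separable. So the generic fiber is non-empty, and it is $p$-trivial by \eqref{Wtrivial}. If $e=1$, then the generic fiber is a dense open subset of $\BG_m^2$.

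In either case $R''$ is non-empty, hence a variety by \eqref{slice} and Lemma \ref{cover}. It is $p$-trivial by Lemma \ref{trivial}(iv), and it is rational if $e=1$. The same then holds for $R'$. We conclude by Lemma \ref{cover} and Lemma \ref{trivial}(iii).
\end{proof}

\section{The character varieties}\label{s:char}

\subsection{Descent to the quotient}
Let $K:=k(M)$. By Proposition \ref{known}(ii), the generic fiber of $R\to M$ is a $\PGL_n$-torsor over $K$. We denote by $\CA_M$ the corresponding central simple $K$-algebra of degree $n$.

Suppose that $n=mp$ with $p\nmid m$, and that $k$ contains the $p$th roots of unity. Let $\CD$ be the symbol algebra $(s,t)$ of degree $p$ over $\BG_m^2=\Spec k[s^{\pm1},t^{\pm1}]$. It is an Azumaya algebra whose generic fiber $D$ is a division algebra. Let $P\to\BG_m^2$ be the $\PGL_n$-torsor attached to $\Mat_m(\CD)$, and set
\[
   \CR:=(P\times R)/\PGL_n .
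\]
This is a variety over $k$. It maps to $\BG_m^2$ with generic fiber $R_g(\Mat_m(D))$, and it also maps to $M$.

\begin{lemma}\label{versal}
\begin{enumerate}
\item If $p\nmid n$, then $R\to M$ is $p$-dominant.
\item In the situation just described, $\CR\to M$ is $p$-dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\CA_M$ has a splitting field of degree dividing $n$. In (ii), the generic fiber is the scheme of isomorphisms between $\CA_M$ and $\Mat_m(\CD)$ over $\BG_{m,K}^2$. It is smooth over $K$. By the primary decomposition, $\CA_M$ becomes isomorphic to $\Mat_m(D_1)$, with $D_1$ of degree $p$, over an extension of degree dividing $m$. By a classical argument of Albert, $D_1$ becomes cyclic over a further extension of degree prime to $p$: if $D_1$ is not split, take the fixed field of a Sylow $p$-subgroup in the Galois closure of a maximal subfield. As $k$ contains the $p$th roots of unity, $D_1$ is then a symbol algebra. This gives the required point.
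\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from part (ii), applied to all primes. So let $p^2\nmid n$. If $p\nmid n$, then $R$ is $p$-trivial by Theorem \ref{matrix} with $e=1$. Hence so is $M$, by Lemma \ref{versal}(i) and Lemma \ref{trivial}(iii).

Now let $n=mp$ with $p\nmid m$. Since $[k(\mu_p):k]$ divides $p-1$, we may assume by Lemma \ref{trivial}(ii) that $k$ contains the $p$th roots of unity. By Theorem \ref{matrix} with $e=p$ and Lemma \ref{trivial}(iv), the variety $\CR$ is $p$-trivial. Hence so is $M$, by Lemma \ref{versal}(ii) and Lemma \ref{trivial}(iii).
\end{proof}

\subsection{The case of prime rank}\label{ss:primerank}
In this subsection $\zeta=1$. In the proof of \eqref{Wtrivial} we enlarged the base field in order to find a point on $W_c$. This is harmless for zero-cycles, but it destroys the rationality of the base. To avoid it, we produce points by cutting one commutator into two, using the identity
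\begin{equation}\label{cut}
   [a,b]=[aa'^{-1},\,a'ba'^{-1}]\cdot[a',b].
\end{equation}

\begin{proposition}\label{retract}
Let $D$ be a central division algebra of degree $p$ over $F$. Then $R_g(D)$ is $p$-retract rational for all $g\geq 2$.
\end{proposition}

\begin{proof}
Let $G:=\GL_1(D)$, and let $\CC_g\subset\SL_1(D)^g$ be defined by $c_1\dotsm c_g=1$. Let $\gamma_g\colon R_g(D)\to\CC_g$ be the map given by $c_i=[a_i,b_i]$. At the generic point of $\CC_g$ every $c_i$ is general, and the generic fiber of $\gamma_g$ is the variety $\prod_iW_{c_i}$. Consider the statement
\begin{equation}\tag*{$(*)_g$}
   \text{\emph{there are a rational variety $Y$ and a map $\sigma\colon Y\dashrightarrow R_g(D)$ with $\gamma_g\circ\sigma$ $p$-dominant.}}
\end{equation}

We first show that $(*)_g$ implies the proposition for $g$. Let $Y'$ be the fiber product of $Y$ and $R_g(D)$ over $\CC_g$, taken birationally as in Lemma \ref{dominant}(iii). Then $Y'\dashrightarrow R_g(D)$ is $p$-dominant. The generic fiber of $Y'$ over $Y$ is $\prod_iW_{c_i}$ over $F(Y)$. It has the rational point $\sigma$, and $D_{F(Y)}$ is a division algebra. By Theorem \ref{maincomm}(ii), it is dominated by a rational $F(Y)$-variety, with finite degree prime to $p$. Hence $Y'$ receives a $p$-dominant map from a rational $F$-variety, and so does $R_g(D)$, by Lemma \ref{dominant}(ii).

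We now prove $(*)_g$ by induction. The variety $\CC_g\simeq\SL_1(D)^{g-1}$ is smooth and has a rational point, so $D$ remains a division algebra over $F(\CC_g)$. Hence Lemma \ref{points} applies over this field. For $g=2$, take $Y=G^2$ and $\sigma(a,b)=(a,b,b,a)$, and use Lemma \ref{points} with $s=1$.

Assume $(*)_g$. Let $\theta\colon R_g(D)\times G\to R_{g+1}(D)$ be the morphism which, for $a'\in G$, replaces the first pair $(a,b)$ by the two pairs on the right-hand side of \eqref{cut}. We claim that $\gamma_{g+1}\circ\theta$ is $p$-dominant. Let $(c_1,\dotsc,c_{g+1})$ be the generic point of $\CC_{g+1}$. By repeated use of Lemma \ref{points}, over an extension of degree prime to $p$ we find elements with
\[
   [a,b]=c_1c_2,\qquad[a',b]=c_2,\qquad[a_i,b_i]=c_i\quad(i\geq 3).
\]
They define a point of the generic fiber of $\gamma_{g+1}\circ\theta$. Since $c_1c_2\neq 1$, the elements $a$ and $b$ generate the algebra. So this point lies over the smooth locus of $R_g(D)\times G$, by Proposition \ref{known}(ii), and it is a smooth point of the generic fiber. This proves the claim. We already know that $R_g(D)\times G$ receives a $p$-dominant map from a rational variety. Composing it with $\theta$ gives $(*)_{g+1}$.
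\end{proof}

\begin{proof}[Proof of Theorem \ref{mainprime}]
If $p\neq n$, then $R$ is $p$-retract rational by Theorem \ref{matrix}. If $p=n$, then $\CR$ is $p$-retract rational, by Proposition \ref{retract} over the field $k(s,t)$. In both cases we conclude by Lemma \ref{versal} and Lemma \ref{dominant}(ii).
\end{proof}

\subsection{Comparison with free groups}
Let $M^{\mathrm{free}}:=\GL_n^g/\!\!/\PGL_n$. Its function field is the center of the generic division algebra of degree $n$ on $g$ generators.

\begin{proposition}\label{converse}
Let $\zeta=1$, and let $n$ and $p$ be arbitrary. If $M$ is $p$-trivial, resp.\ $p$-retract rational, then so is $M^{\mathrm{free}}$.
\end{proposition}

\begin{proof}
The map $M\to M^{\mathrm{free}}$ which forgets the $b_i$ has the section $b_1=\dotsb=b_g=1$. Since $g\geq 2$, this section sends the generic point into the smooth open subset $M^s$. Hence the map is $p$-dominant, and Lemma \ref{trivial}(iii), resp.\ Lemma \ref{dominant}(ii), applies.
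\end{proof}

\appendix

\section{Birational geometry at a prime}\label{a:bir}

The statements in this appendix are standard, comp.\ \cite{CL,Me2}. We include the proofs in the form in which we need them.

\begin{lemma}\label{dominant}
\begin{enumerate}
\item If $Y\dashrightarrow X$ is $p$-dominant, then every dense open subset of its generic fiber has a closed point of degree prime to $p$. In particular, the notion depends only on the extension $F(Y)/F(X)$.
\item A composite of $p$-dominant maps is $p$-dominant.
\item Let $Y\dashrightarrow X$ be $p$-dominant, and let $X'\dashrightarrow X$ be dominant with geometrically integral generic fiber. Let $Y'$ be a variety whose function field is the fraction field of $F(Y)\otimes_{F(X)}F(X')$. Then $Y'\dashrightarrow X'$ is $p$-dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
The greatest common divisor of the degrees of the closed points of a regular integral scheme of finite type over a field does not change on passing to a dense open subset \cite[Prop.\ 6.8]{GLL}. This gives (i).

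For (ii), let $Z\dashrightarrow Y\dashrightarrow X$ be $p$-dominant. After shrinking, we may assume that the varieties are smooth, that the maps are morphisms, and that $Z$ contains a locally closed subscheme $Z'$ which is finite \'etale over $Y$ of degree prime to $p$. By (i), the generic fiber of $Y\to X$ has a closed point of degree prime to $p$. Some point of $Z'$ above it again has degree prime to $p$.

In (iii), the generic fiber is birationally a base change of the generic fiber of $Y\dashrightarrow X$. A smooth closed point of degree prime to $p$ splits into smooth closed points, one of which has degree prime to $p$.
\end{proof}

\begin{lemma}\label{trivial}
Let $X$ and $Y$ be varieties over $F$.
\begin{enumerate}
\item If $X$ is rational, then it is $p$-trivial.
\item If $X_{F'}$ is $p$-trivial for a finite extension $F'/F$ of degree prime to $p$, then $X$ is $p$-trivial.
\item If $f\colon Y\dashrightarrow X$ is $p$-dominant and $Y$ is $p$-trivial, then $X$ is $p$-trivial.
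\item If $f\colon Y\dashrightarrow X$ is dominant, and if $X$ and the generic fiber of $f$ are $p$-trivial varieties, then $Y$ is $p$-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are smooth and projective, and that $f$ is a morphism. Part (i) is clear. For (ii), given $K\supset F$, one of the factors of $K\otimes_FF'$ has degree prime to $p$ over $K$, and we use restriction and transfer.

Put $E:=F(X)$, and let $\delta_X\in\CH_0(X_E)$ be the class of the generic point. Recall that $X$ is $p$-trivial if and only if $\delta_X$ lies in the image of $\CH_0(X)_{(p)}$. This is the argument of Bloch--Srinivas \cite{BS}; the proof of \cite[Lem.\ 1.3]{ACP} applies unchanged with coefficients in $\BZ_{(p)}$.

In (iii), a closed point of the generic fiber of degree $N$ prime to $p$ gives a class $y\in\CH_0(Y_E)$ with $f_*y=N\delta_X$. Since $y$ comes from $\CH_0(Y)_{(p)}$, the class $\delta_X$ comes from $\CH_0(X)_{(p)}$.

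In (iv), let $W\subset Y_E$ be the generic fiber, and let $z$ be a zero-cycle of degree one on $W$ with coefficients in $\BZ_{(p)}$. Over $K:=F(Y)=E(W)$ we have $\delta_W=z_K$, and hence $\delta_Y=z_K$ in $\CH_0(Y_K)_{(p)}$. Let $\Gamma$ be the closure of $z$ in $X\times Y$. Then $z=\Gamma_*\delta_X$ in $\CH_0(Y_E)_{(p)}$. Since $\delta_X$ comes from $\CH_0(X)_{(p)}$, both $z$ and $\delta_Y$ come from $\CH_0(Y)_{(p)}$.
\end{proof}

\section{Cyclic rows}\label{a:cyc}

Let $\mathcal{E}$ be a ring, not necessarily commutative, and let $S\in\Mat_r(\mathcal{E})$. A row $\psi$ of length $r$ is \emph{cyclic} for $S$ if $\psi,\psi S,\dotsc,\psi S^{r-1}$ is a basis of the left $\mathcal{E}$-module of rows. In the body of the paper, $\mathcal{E}$ is the tensor product of $D$ with a commutative $F$-algebra, and cyclicity is an open condition. Over a field, the following lemma is the pole placement theorem of control theory, cf.\ \cite{Wo}.

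\begin{lemma}\label{pole}
Let $\psi$ be cyclic for $S_0$. Then $\psi$ is cyclic for $S_0-x\psi$, for every column $x$. If moreover $\omega$ is cyclic for $S$, then there is a unique pair $(x,T)$, consisting of a column $x$ and a matrix $T\in\Mat_r(\mathcal{E})$, such that
\[
   T(S_0-x\psi)=ST\qquad\text{and}\qquad\omega T=\psi .
\]
The matrix $T$ is invertible.
\end{lemma}

\begin{proof}
Given $q_0,\dotsc,q_{r-1}\in\mathcal{E}$, define rows by
\begin{equation}\label{horner}
   \psi_0=\psi,\qquad\psi_{j+1}=\psi_jS_0+q_j\psi\quad(0\leq j<r),
\end{equation}
so that $\psi_j=\psi S_0^j+\sum_{i<j}q_i\psi S_0^{j-1-i}$. The row $\psi$ is cyclic if and only if $\psi_0,\dotsc,\psi_{r-1}$ is a basis. In this case there is a unique choice of the $q_j$ for which $\psi_r=0$. We call these $q_j$ the \emph{coefficients} of $(S_0,\psi)$, and we make this choice from now on. Since
\[
   \psi_{j+1}=\psi_j(S_0-x\psi)+(q_j+\psi_jx)\psi ,
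\]
the row $\psi$ is cyclic for $S_0-x\psi$, with the same basis $(\psi_j)$ and with coefficients $q_j+\psi_jx$.

Let $q_j'$ and $\omega_j$ be the coefficients and the basis of $(S,\omega)$. Suppose that $(x,T)$ is as in the lemma. Then the rows $\omega_jT$ satisfy the recursion \eqref{horner} for $S_0-x\psi$ and the $q'_j$, and $\omega_rT=0$. Hence
\[
   \psi_jx=q_j'-q_j\qquad\text{and}\qquad\omega_jT=\psi_j\qquad(0\leq j<r).
\]
These equations determine a unique column $x$ and a unique matrix $T$, which is invertible. Conversely, they imply that $\omega_jT(S_0-x\psi)=\psi_{j+1}-q_j'\psi=\omega_jST$ for all $j<r$. This completes the proof.
\end{proof}

\end{document}
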